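\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Cop}{Cop}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Finite patterns in SLE curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which finite configurations lie on an $SLE_\kappa$ curve, $0<\kappa<8$. If $k<32/(8-\kappa)$, then almost surely the curve contains a similar copy of every set of $k$ points. Otherwise, any given set of $k$ points almost surely has no similar copy on the curve. As an application, the planar Brownian frontier contains arithmetic progressions with five terms but none with six.
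\end{abstract}

\section{Introduction}

The Schramm-Loewner evolution ($SLE_\kappa$), introduced in \cite{Sch}, is the family of random curves that describes the interfaces of critical planar lattice models. For $0<\kappa<8$ its trace has Hausdorff dimension $1+\kappa/8$ \cite{Bf} and carries a canonical measure, its Minkowski content \cite{LR}. The value $\kappa=8/3$ also describes the outer boundary of planar Brownian motion \cite{LSW}. In this paper we ask which finite configurations lie on the curve. For example, how long is its longest arithmetic progression?

A set of positive area contains a similar copy of every finite set, by the Lebesgue density theorem. For a set of zero area, dimension does not decide the question. There are planar sets of dimension $2$ with no similar copy of a given triangle \cite{Fa,Ma}. Fourier decay forces three-term progressions under quantitative hypotheses \cite{LP}, but full Fourier dimension alone does not \cite{Shm}.

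Sharp answers are known for some random sets. In \cite{BK}, Benjamini and Kozma proved that the longest progression in the trace of three-dimensional Brownian motion has five terms. Kosenko, Medina and Yavicoli \cite{KMY} recently found the criterion for any fixed pattern to occur in a Brownian trace in dimension three or more. Shmerkin and Suomala \cite{SS} proved that planar fractal percolation contains similar copies of all $k$-point sets when its dimension exceeds $2-4/k$, and no copy of a given one otherwise. These proofs use independence, either of increments or of the construction in disjoint squares. An $SLE$ curve has neither, since its future is confined by its whole past. To our knowledge the threshold was not known for any $\kappa\in(0,8)$, nor for the Brownian frontier. We find it here, including the case of equality.

Fix $\kappa\in(0,8)$ and put
\[
d=1+\frac\kappa8,\qquad \beta=2-d,\qquad \alpha=\frac8\kappa-1 .
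\]
For a finite set $Z\subset\C$ and any $E\subset\C$, the similar copies of $Z$ in $E$ are parametrized by
\[
\Cop(Z,E)=\{(a,b)\in\C\times(\C\setminus\{0\}):\ a+bZ\subset E\}.
\]
We write $\dim$ for Hausdorff dimension. Our first theorem is the following.

\begin{Theorem}\label{main1}
Let $\gamma$ be a chordal $SLE_\kappa$ curve in a simply connected domain $D\subsetneq\C$, and let $k\ge3$.
\begin{enumerate}
\item[(i)] Suppose $k\beta<4$. Almost surely, for every set $Z$ of $k$ points and all $0\le t<t'$,
\[
\dim\Cop(Z,\gamma[t,t']\cap D)=4-k\beta .
\]
In particular, every piece of $\gamma$ contains a similar copy of every such $Z$.
\item[(ii)] Suppose $k\beta\ge4$. For each set $Z$ of $k$ points, almost surely $\Cop(Z,\gamma\cap D)=\emptyset$.
\end{enumerate}
\end{Theorem}

The second theorem concerns the frontier of a planar Brownian path run for unit time, that is, the boundary of the unbounded component of its complement.

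\begin{Theorem}\label{main2}
Almost surely, the Brownian frontier contains a similar copy of every set of five points. For each set of six points, almost surely the frontier contains no similar copy of it.
\end{Theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The longest arithmetic progression in $\gamma\cap D$ has exactly $\lceil 32/(8-\kappa)\rceil-1$ terms:
\[
\begin{array}{c|cccccc}
\kappa&2&8/3&3&4&16/3&6\\ \hline
\text{terms}&5&5&6&7&11&15
\end{array}
\]
For $\kappa=8/3$, $4$, $16/3$ and $6$, excluding one more term is the critical case $k\beta=4$, which a first moment bound does not decide.

\item The exceptional event in (i) does not depend on $Z$. In (ii) it must, because any $k$ points of $\gamma$ form a pattern that occurs.

\item For (i) we follow the general plan of \cite{PR,SS}: count copies at a resolution $r$, show that the count changes very little when $r$ is halved, and take a union bound over a net of patterns. In place of spatial independence we use reversibility, which lets us treat one vertex of the pattern at a time, and an oscillation estimate for the Minkowski content (Theorem \ref{osc}). The high moments needed for the union bound come from the multi-point estimate of Rezaei and Zhan \cite{RZ}.

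\item The critical case of (ii) rests on Rezaei's theorem \cite{Rez} that $\gamma$ has zero $d$-dimensional Hausdorff measure.

\item In \cite{SS} there is also a Szemer\'edi type theorem for subsets of fractal percolation of positive natural measure. We do not treat the analogous question for $SLE$.
\end{enumerate}

Section 2 collects the facts about $SLE$ that we use. Section 3 contains the four main lemmas, and Section 4 derives the two theorems from them.

\section{Preliminaries}

We write $B(x,r)$ for an open disc or ball, $dA$ for area, and $\|\cdot\|_p$ for the $L^p(\PP)$ norm. The positive constants $c,C$ may change from line to line, and $C_p$ may also depend on $p$.

\subsection{Definition of $SLE$}

Let $V_t$ be $\sqrt\kappa$ times a standard Brownian motion, with completed filtration $(\F_t)$. The solution of $\partial_tg_t(z)=2/(g_t(z)-V_t)$, $g_0(z)=z$, is generated by a continuous curve $\hat\gamma$ from $0$ to $\infty$ in the closure of the upper half plane $\HH$ \cite{RS}.

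By a domain we mean a simply connected $D\subsetneq\C$ with two distinct marked prime ends. If $\varphi:\HH\to D$ is conformal and sends $0,\infty$ to these prime ends, then $\gamma=\varphi\circ\hat\gamma$ is an $SLE_\kappa$ in $D$. We only look at the part of the trace inside $D$, which we also call $\gamma$, so no regularity of $\partial D$ is needed. Let $D_t$ be the component of $D\setminus\gamma[0,t]$ adjacent to the target, and let $T_z=\inf\{t:z\notin D_t\}$.

By the domain Markov property, the curve after a stopping time $t$ is an $SLE_\kappa$ in $D_t$. By reversibility \cite{Zh1,MS}, the time reversal of $\gamma$ is, up to parametrization, an $SLE_\kappa$ with the marked points exchanged.

For $t<T_z$, put
\[
W_t(z)=g_t(\varphi^{-1}(z))-V_t,\quad \theta_t=\arg W_t,\quad S_t=\sin\theta_t,\quad
\Upsilon_t=\frac{\Imm W_t}{|W_t'|},\quad M_t=\Upsilon_t^{-\beta}S_t^\alpha .
\]
Set $M_t(z)=0$ for $t\ge T_z$. The function $G=M_0$ is the Green's function. Since $2\Upsilon_t$ is the conformal radius, Koebe's theorem gives $\Upsilon_t/2\le\dist(z,\partial D_t)\le2\Upsilon_t$. It\^o's formula gives
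\begin{gather}
d\log\Imm W=-\frac{2\,dt}{|W|^2},\qquad d\log\Upsilon=-\frac{4S^2\,dt}{|W|^2},\label{ito1}\\
dS^q=\frac{q\kappa}2S^q\big((q-\alpha)\cos^2\theta-S^2\big)\frac{dt}{|W|^2}+qS^q\frac{\cos\theta}{|W|}\,dV.\label{ito2}
\end{gather}
As $\alpha\kappa/2=4\beta$, it follows that $dM=h\,dV$ with $h=\alpha M\cos\theta/|W|$.

\subsection{The natural measure}

We use the following facts from \cite[Theorem 1.1]{LR}; see \cite[Section 2]{Zh2} for the formulation with measures and for conformal covariance. For a suitable constant $c_\kappa$, the measures $c_\kappa\eps^{-\beta}\one\{\dist(z,\gamma)\le\eps\}\,dA(z)$ almost surely converge vaguely on $D$ to a measure $\mu$ carried by $\gamma$. We call $\mu$ the natural measure. Every subarc of $\gamma$ has its own natural measure, and these add up under concatenation. If $\Theta_t$ is the natural measure of $\gamma[0,t]$, then for continuous $f$ with compact support in $D$,
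\begin{equation}\label{doob}
\EE[\mu(f)\mid\F_t]=\Theta_t(f)+\int fM_t\,dA .
\end{equation}
Fix a smooth radial probability density $\psi$ supported in $B(0,1)$. Put $\psi_r(z)=r^{-2}\psi(z/r)$ and $\mu_r=\mu*\psi_r$.

Let $B$ be an open disc with closure in $D$. Let $\sigma$ and $\tau$ be the first and last times at which $\gamma$ is in $\overline B$. We call $\gamma[\sigma,\tau]$ the \emph{middle arc} for $B$, and $\gamma[0,\sigma]$ and $\gamma[\tau,\infty)$ the \emph{outer arcs}. The next lemma is a standard consequence of reversibility.

\begin{Lemma}{\bf [Resampling]}\label{resample}
On the event $\{\sigma<\tau<\infty\}$, given the outer arcs, the middle arc is an $SLE_\kappa$ in a domain $U$ with $B\subset U\subset D$. Its marked prime ends are $\gamma(\sigma)$ and $\gamma(\tau)$, approached from inside $B$. Its natural measure agrees with $\mu$ on $B$.
\end{Lemma}

\begin{proof}
Apply the domain Markov property at $\sigma$ and reverse the remaining curve. Apply the property again when the reversed curve first hits $\overline B$, and reverse once more. At each of the two stopping times the curve has just reached $\overline B$ for the first time, so $B$ lies in the remaining domain and is adjacent to the tip. The last assertion holds because the outer arcs do not meet $B$.
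\end{proof}

\subsection{Estimates}

The following bound is contained in \cite[Theorem 1.1]{RZ}. For distinct $z_1,\dots,z_n\in\HH$, with $z_0=0$ and $l_i'=\min_{0\le j<i}|z_i-z_j|$,
\begin{equation}\label{RZ}
\PP[\dist(z_i,\hat\gamma)\le\eps,\ 1\le i\le n]\le C_n\prod_{i=1}^n\Big(\frac{\eps\wedge l_i'}{l_i'}\Big)^\beta .
\end{equation}
We need it in the form below. Let $X_r(w)$ stand for either of the two random functions
\[
r^{-\beta}\one\{\dist(w,\gamma)\le r\},\qquad r^{-2}\mu(B(w,r)).
\]
Both $\mu_r$ and $\mu_{r/2}$ are at most a constant times the second one.

\begin{Lemma}{\bf [Multi-point estimate]}\label{multi}
Let $K\subset D$ be compact and $r\le1/4$. Let $w_1,\dots,w_n$ satisfy $B(w_i,r)\subset K$, and put $l_i=1\wedge\min_{j<i}|w_i-w_j|$. Then
\[
\EE\prod_{i=1}^nX_r(w_i)\le C\prod_{i=1}^nl_i^{-\beta},
\]
where $C$ depends on $\kappa,n,K,D$. If $K\subset\overline{B(x,3\rho/2)}$ and $B(x,2\rho)\subset D$, then $C$ depends only on $\kappa,n,\rho$.
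\end{Lemma}

\begin{proof}
The map $\varphi^{-1}$ is bi-Lipschitz on $K$ and bounded away from $0$ there. In the second situation, normalize $|(\varphi^{-1})'(x)|=1$; Koebe's theorems then make these bounds depend only on $\rho$. So (\ref{RZ}) gives the claim for the first function.

For the second, Fatou's lemma yields
\[
\EE\prod_i\mu(B(w_i,r))\le C\int_{\prod_iB(w_i,r)}\ \prod_i\Big(1+\sum_{j<i}|y_i-y_j|^{-\beta}\Big)\,dy .
\]
Integrate $y_n,\dots,y_1$ in this order. At each step use that, for $y_j\in B(w_j,r)$,
\[
\int_{B(w_i,r)}|y_i-y_j|^{-\beta}\,dA(y_i)\le Cr^2|w_i-w_j|^{-\beta}.\qedhere
\]
\end{proof}

Kemppainen and Smirnov \cite{KS} show that $SLE_\kappa$, $\kappa<8$, satisfies their Condition G3, a power bound on unforced crossings. We use this special case.

\begin{Lemma}{\bf [Escape estimate]}\label{escape}
There are $C,\Delta>0$, depending only on $\kappa$, with the following property. Suppose that the inner circle of the annulus $\{\rho<|z-x|<R\}$ meets $\partial D$, and that some crosscut of $D$ joining the marked prime ends avoids the annulus. Then $\gamma$ crosses the annulus with probability at most $C(\rho/R)^\Delta$.
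\end{Lemma}

Applying this when $\hat\gamma$ first reaches distance $R$ from $0$, we get
\begin{equation}\label{return}
\PP[\hat\gamma\text{ later returns to }\overline{B(0,\rho)}\mid\text{the curve so far}]\le C(\rho/R)^\Delta .
\end{equation}

\begin{Lemma}{\bf [Lower estimate]}\label{lower}
Suppose that $B(x,2)\subset D$, and that the marked prime ends are the two ends of a chord of $B(x,2)$ of length at least $1$. Then $G\ge c$ on $B(x,1)$, where $c$ depends only on $\kappa$.
\end{Lemma}

\begin{proof}
On $B(x,1)$ we have $\Upsilon_0\le6$. The chord splits $D$ into two parts, each containing one cap of the disc. A Brownian motion from $z\in B(x,1)$ has probability at least $c$ to move inside the disc to a prescribed cap, and then to reach the other cap without touching the chord. Such a path must leave $D$ from the part containing the first cap. So both boundary arcs between the marked points have harmonic measure at least $c$. These harmonic measures are $\theta_0/\pi$ and $1-\theta_0/\pi$, so $S_0\ge c$.
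\end{proof}

\begin{Lemma}{\bf [Integral estimate]}\label{integral}
Let $\xi_1,\dots,\xi_k\in B(0,1)$ have mutual distances at least $\delta>0$. Let $s_1,\dots,s_k\in[0,2)$ have sum $s<4$. Then for every cube $Q\subset\C^2$ of side $t$ and every $v\in\C^k$,
\[
\int_Q\prod_{i=1}^k|u_1+u_2\xi_i-v_i|^{-s_i}\,du\le Ct^{4-s},
\]
where $C$ depends only on $\delta$ and the $s_i$.
\end{Lemma}

\begin{proof}
By translation and scaling, assume that $Q$ is the unit cube centered at $0$. Put $y_i=u_1+u_2\xi_i-v_i$. If $|v_i|$ is large, the $i$th factor is at most $1$, and we may replace $s_i$ and $v_i$ by $0$. So assume that all $|y_i|\le C$.

Consider the region where $|y_i|$ is the smallest modulus and $|y_j|$ the second smallest. There the integrand is at most $|y_i|^{-s_i}|y_j|^{s_i-s}$. Use $(y_i,y_j)$ as coordinates and integrate over $|y_i|\le|y_j|$. This leaves $C\int_{|y_j|\le C}|y_j|^{2-s}\,dA(y_j)$, which is finite.
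\end{proof}

\section{Main Lemmas}

For a measure $\nu$ on $\C$, write $[\nu]_s=\sup_{z,t}t^{-s}\nu(B(z,t))$.

\begin{Theorem}\label{osc}
Let $\beta<s\le2$. Suppose $B(x,2)\subset D$, and let $\nu$ be a deterministic measure on $B(x,3/4)$ with $[\nu]_s\le1$. Then for all $p\ge2$ and $r\le1/4$,
\[
\Big\|\int(\mu_r-\mu_{r/2})\,d\nu\Big\|_p\le C_pr^c .
\]
Here $c>0$ depends only on $\kappa,s$, and $C_p$ only on $\kappa,s,p$.
\end{Theorem}

\noindent{\bf Discussion.} It is essential that $c$ does not depend on $p$. We start from the martingale description of $\mu$, which goes back to \cite{LS}, and split the martingale $M_t(z)$ according to the size of $\Upsilon_t(z)$. The pieces from coarse scales are Lipschitz in $z$, so they hardly see the difference between two mollifiers. The pieces from fine scales at two distant points have small covariation, so their integral against $\nu$ is small.

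\begin{proof}
All points $z,z',w$ below lie in $B(x,1)$.

\step{Step 1. Two bounds along the flow.} Let
\[
\Lambda(z)=\int_0^{T_z}S_t(z)^{\alpha/2}|W_t(z)|^{-2}\,dt .
\]
By (\ref{ito2}), the drift of $S^{\alpha/2}$ is at most $-cS^{\alpha/2}|W|^{-2}$. Since $0\le S\le1$, the part of $\Lambda(z)$ after any stopping time has conditional expectation at most $C$. Hence $\EE\Lambda(z)^n\le n!\,C^n$ for all $n$.

Also, $S_t(z)\to0$ as $t\uparrow T_z$ when $T_z<\infty$. Indeed, the supermartingale $S^{\alpha/2}$ converges and $\Lambda(z)<\infty$, while $\int_0^{T_z}|W|^{-2}dt=\infty$ by (\ref{ito1}).

Next let $z,w\in D_t$ with $|W_t(z)|\le|W_t(w)|$, and drop $t$ from the notation. Put $\rho=|W(z)-W(w)|/|W(z)-\overline{W(w)}|$. The Koebe growth theorem gives $|z-w|\le2\Upsilon(z)(1-\rho)^{-2}$. Therefore
\[
S(z)S(w)\frac{|W(z)|}{|W(w)|}\le\frac{4\Imm W(z)\Imm W(w)}{|W(z)-\overline{W(w)}|^2}=1-\rho^2\le C\Big(1\wedge\frac{\Upsilon(z)}{|z-w|}\Big)^{1/2}.
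\]
With $b=\frac12(\frac\alpha2\wedge1)$, this implies
\begin{equation}\label{cov}
\frac{S(z)^\alpha S(w)^\alpha}{|W(z)||W(w)|}\le C\,\frac{S(z)^{\alpha/2}}{|W(z)|^2}\Big(1\wedge\frac{\Upsilon(z)}{|z-w|}\Big)^b .
\end{equation}

\step{Step 2. Splitting by scale.} Fix a smooth nonincreasing function $\chi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\chi_0=\chi$, and $\chi_m=\chi(\cdot-m)-\chi(\cdot-m+1)$ for $m\ge1$. Put
\[
h^m_t(z)=\chi_m(-\log\Upsilon_t(z))\,h_t(z)\one\{t<T_z\},\qquad N^m_t(z)=\int_0^th^m(z)\,dV,\qquad N^m=N^m_\infty .
\]
Then $|h^m|\le Ce^{m\beta}S^\alpha/|W|$. The Burkholder-Davis-Gundy inequality and Step 1 give $\|N^m(z)\|_p\le C_pe^{m\beta}$. We claim that
\begin{equation}\label{lip}
\|N^m(z)-N^m(z')\|_p\le C_pe^{m(1+\beta)}|z-z'| .
\end{equation}
By the triangle inequality we may assume $|z-z'|\le ce^{-m}$ with $c$ small. If $h^m_t$ is nonzero at one of the two points, then $B(z,4ce^{-m})\subset D_t$. By Koebe's theorems, $\log\Upsilon_t$, $\log|W_t|$, $\log S_t$ and $\theta_t$ are $Ce^m$-Lipschitz on the segment $[z,z']$. So
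\[
|h^m_t(z)-h^m_t(z')|\le Ce^{m(1+\beta)}|z-z'|\,S_t(z)^\alpha/|W_t(z)| ,
\]
and (\ref{lip}) follows from the moment bound on $\Lambda(z)$. The same reasoning shows that $G$ is $C$-Lipschitz on $B(x,1)$.

\step{Step 3. Fine scales.} Let $f$ be a bounded function on $B(x,1)$ with $[\,|f|\,dA]_s\le2$. We claim that, for some $c_1=c_1(\kappa,s)>0$,
\begin{equation}\label{fine}
\Big\|\int fN^m\,dA\Big\|_p\le C_pe^{-c_1m}.
\end{equation}
We may assume $m\ge4$. If $h^m_t(z)\ne0$, then $\Upsilon_t(z)\le e^{1-m}$, so $\dist(z,\gamma)\le2e^{1-m}$. Put
\[
I(z)=e^{m\beta}\one\{\dist(z,\gamma)\le2e^{1-m}\},\qquad\Gamma=\int|f|I\,dA .
\]
Since $s>\beta$, we have $\sup_v\int|f(z)||z-v|^{-\beta}dA(z)\le C$. Thus Lemma \ref{multi} gives $\|\Gamma\|_p\le C_p$ for all $p$.

By the stochastic Fubini theorem, $\int fN^m_t\,dA$ is a martingale with total quadratic variation $\kappa\int_0^\infty(\int fh^m_t\,dA)^2dt$. By (\ref{cov}) and symmetry, this is at most
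\begin{equation}\label{qv}
C\int|f(z)|I(z)\Lambda(z)\int|f(w)|I(w)\Big(1\wedge\frac{e^{-m}}{|z-w|}\Big)^b\,dA(w)\,dA(z).
\end{equation}
Choose $\eps>0$ with $(1-\eps)s>\beta$, and split the inner integral at $|z-w|=e^{-(1-\eps)m}$. For a suitable $c_1>0$, it is at most
\[
2e^{m\beta-(1-\eps)sm}+e^{-\eps bm}\Gamma\le2e^{-4c_1m}(1+\Gamma).
\]
For the outer integral,
\[
\int|f|I\Lambda\,dA\le e^{2c_1m}\Gamma+e^{m\beta}\int|f|\Lambda\one\{\Lambda>e^{2c_1m}\}\,dA .
\]
All moments of $\Lambda(z)$ are bounded, so the last term is bounded in every $L^p$, uniformly in $m$. Hence (\ref{qv}) has $L^p$ norm at most $C_pe^{-2c_1m}$. The Burkholder-Davis-Gundy inequality gives (\ref{fine}).

\step{Step 4. Expansion of $\mu$.} We show that for continuous $f$ supported in $B(x,1)$,
\begin{equation}\label{expand}
\mu(f)=\int fG\,dA+\sum_{m\ge0}\int fN^m\,dA .
\end{equation}
Assume $f\ge0$. By (\ref{fine}), applied to a multiple of $f$, the martingales $\int f(G+\sum_{m\le n}N_t^m)\,dA$ converge in $L^2$ to a martingale $N_t$.

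Let $a_t=\chi(-\log\Upsilon_t(z)-n)$ with $n\ge1$. This process is nonincreasing and starts at $1$. By Step 1, $a_tM_t\to0$ as $t\uparrow T_z$ when $T_z<\infty$. Integration by parts gives
\[
G(z)+\sum_{m\le n}N^m_t(z)=a_tM_t(z)+\int_0^{t\wedge T_z}M(z)\,d(-a).
\]
The last term is nondecreasing in $t$, and $a_tM_t\uparrow M_t$ as $n\to\infty$. So $N_t-\int fM_t\,dA$ is almost surely nondecreasing along rational times. By (\ref{doob}), the same holds for $\EE[\mu(f)\mid\F_t]-\int fM_t\,dA$. The continuous martingale $N_t-\EE[\mu(f)\mid\F_t]$ therefore has finite variation. It starts at $0$, so it vanishes. Letting $t\to\infty$ gives (\ref{expand}).

\step{Step 5. Summing the scales.} Take $f=(\psi_r-\psi_{r/2})*\nu$. Then $\mu(f)=\int(\mu_r-\mu_{r/2})\,d\nu$, and (\ref{fine}) applies to $f$. Since $\psi_r-\psi_{r/2}$ has integral zero,
\[
\int fN^m\,dA=\iint(\psi_r-\psi_{r/2})(y)\,\big(N^m(w+y)-N^m(w)\big)\,dA(y)\,\nu(dw).
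\]
By (\ref{lip}), this has $L^p$ norm at most $C_pre^{m(1+\beta)}$. Likewise $|\int fG\,dA|\le Cr$. Now (\ref{expand}) gives
\[
\|\mu(f)\|_p\le C_p\sum_{m\ge0}\min\{re^{m(1+\beta)},e^{-c_1m}\}+Cr\le C_pr^{c_1/(1+\beta+c_1)}.\qedhere
\]
\end{proof}

We now set up the count of copies. Assume $k\beta<4$, and fix distinct points $\zeta_1,\dots,\zeta_k\in B(0,1/2)$. Let $L$ be so large that the points $x_j=L\zeta_j$ have mutual distances greater than $8$. Suppose that the discs $B_j=B(x_j,2)$ have closures in $D$. Define
\[
\Xi=\{\xi\in\C^k:|\xi_j-\zeta_j|\le\tfrac1{4L}\text{ for all }j\},\qquad P=\{u\in\C^2:|u_1|,|u_2|\le\tfrac14\},
\]
and, for $\xi\in\Xi$ and $u\in P$,
\[
w_j=w_j(\xi,u)=u_1+(L+u_2)\xi_j\in B(x_j,3/4).
\]
The tuple $(w_j)$ is a similar copy of $\xi$. Lemma \ref{integral} applies to the maps $u\mapsto w_j(\xi,u)$, with a constant that depends on $\zeta$ but not on $L$ or $\xi$. For dyadic $r\le1/4$, put
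\[
\mathcal C(\xi)=\{u\in P:w_j(\xi,u)\in\gamma\text{ for all }j\},\qquad m^\xi_r(du)=\one_P(u)\prod_{j=1}^k\mu_r(w_j(\xi,u))\,du .
\]
Let $\sigma_j$ and $\tau_j$ be the first and last visits to $\overline{B_j}$. Let $\A$ be the event that $\sigma_j<\tau_j<\infty$ for all $j$ and that the intervals $[\sigma_j,\tau_j]$ are pairwise disjoint.

\begin{Theorem}\label{count}
Almost surely, the following hold.
\begin{enumerate}
\item[(a)] $\dim\mathcal C(\xi)\le4-k\beta$ for all $\xi\in\Xi$.
\item[(b)] On $\A$, the limit $J(\xi)=\lim_{r\to0}m_r^\xi(P)$ exists for all $\xi\in\Xi$.
\item[(c)] On $\A$, for each $s<4-k\beta$ there is $N<\infty$ such that every $\mathcal C(\xi)$ carries a measure $m$ of mass $J(\xi)$ with $m(B(u,t))\le Nt^s$ for all $u$ and $t$.
\end{enumerate}
Moreover,
\begin{equation}\label{rate}
\Big\|\one_\A\sup_{\xi\in\Xi}|J(\xi)-m^\xi_r(P)|\Big\|_2\le Cr^c .
\end{equation}
For fixed $\kappa,\zeta,L$, the constants in (\ref{rate}) and in the proof are uniform over all $D\supset B(0,2L)$.
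\end{Theorem}

\noindent{\bf Discussion.} On $\A$, the middle arc for $B_j$ does not affect the natural measure in the other discs. After conditioning on the outer arcs for $B_j$, the other $k-1$ factors of $m^\xi_r$ therefore become a fixed measure on $B_j$, to which Theorem \ref{osc} applies.

\begin{proof}
\step{Step 1. Moments.} Let $g\ge0$ be a Borel function on $P$, and let $\mathcal I\subset\{1,\dots,k\}$. For integers $p\ge1$,
\begin{equation}\label{mom}
\Big\|\int_Pg\prod_{i\in\mathcal I}X_r(w_i)\,du\Big\|_p\le C_p\sup_{v\in\C^k}\int_Pg\prod_{i\in\mathcal I}|w_i-v_i|^{-\beta}\,du .
\end{equation}
To see this, write the $p$th power as an integral over $u^1,\dots,u^p$ and apply Lemma \ref{multi}, listing the points $w_i(\xi,u^n)$ by increasing $n$. Points in different discs are at distance more than $1$. So the factor for $w_i(\xi,u^n)$ is at most
\[
|w_i(\xi,u^n)-x_i|^{-\beta}+\sum_{n'<n}|w_i(\xi,u^n)-w_i(\xi,u^{n'})|^{-\beta}.
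\]
Integrating $u^p,\dots,u^1$ in this order gives (\ref{mom}).

Together with Lemma \ref{integral}, (\ref{mom}) shows that for every cube $Q$ of side $t$,
\begin{equation}\label{cube}
\|m_r^\xi(Q)\|_p\le C_pt^{4-k\beta}.
\end{equation}
It also shows that the volume of $\{u\in P:\dist(w_j,\gamma)\le r\text{ for all }j\}$ has $L^p$ norm at most $C_pr^{k\beta}$.

Take a net of $\Xi$ of mesh $r/(4L)$, which has polynomially many points in $1/r$. Choose $p$ large and apply Markov's inequality and the Borel-Cantelli lemma. For each $\eps>0$, almost surely for all small dyadic $r$ and all $\xi\in\Xi$, the $r/8$-neighborhood of $\mathcal C(\xi)$ in $P$ has volume at most $r^{k\beta-\eps}$. This proves (a).

\step{Step 2. Halving $r$.} We claim that for some $c\in(0,1)$, and for all $p$, all $\xi\in\Xi$ and all Borel sets $Q$,
\begin{equation}\label{halve}
\big\|\one_\A\big(m_r^\xi(Q)-m^\xi_{r/2}(Q)\big)\big\|_p\le C_pr^c .
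\end{equation}
The difference equals $\sum_j\int(\mu_r-\mu_{r/2})\,d\nu_j$, where $\nu_j$ is the image under $u\mapsto w_j$ of the measure
\[
\one_{P\cap Q}\prod_{i<j}\mu_{r/2}(w_i)\prod_{i>j}\mu_r(w_i)\,du .
\]
Because $k\beta<4$, we can fix $\beta<s<s'<\min\{2,4-(k-1)\beta\}$. Apply (\ref{mom}) with $\mathcal I=\{i:i\ne j\}$ and
\[
g=\one\{w_j\in B(z,t)\}\le t^{s'}|w_j-z|^{-s'}.
\]
By Lemma \ref{integral}, $\|\nu_j(B(z,t))\|_p\le C_pt^{s'}$. Summing over dyadic squares gives, for large $p$,
\[
\EE\big[[\nu_j]_s^p\big]\le C_p\sum_{n\ge0}4^n2^{-n(s'-s)p}\le C_p .
\]

Define $\nu_j'$ like $\nu_j$, but with $\mu$ replaced by the sum of the natural measures of the two outer arcs for $B_j$. Then $\nu_j'$ is determined by these arcs, $\nu'_j\le\nu_j$, and $\nu_j'=\nu_j$ on $\A$. Condition on the outer arcs. Lemma \ref{resample} and Theorem \ref{osc} give
\[
\EE\Big[\one_\A\Big|\int(\mu_r-\mu_{r/2})\,d\nu_j\Big|^p\Big]\le\EE\Big[\one\{\sigma_j<\tau_j<\infty\}\Big|\int(\mu_r-\mu_{r/2})\,d\nu_j'\Big|^p\Big]\le C_pr^{cp}\,\EE\big[[\nu_j]_s^p\big].
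\]
This proves (\ref{halve}).

\step{Step 3. All patterns at once.} The bounds on $\psi_r$ and its gradient give
\begin{equation}\label{crude}
|m_r^\xi(Q)-m_r^{\xi'}(Q)|\le Hr^{-2k-1}|\xi-\xi'|,\qquad H=C\prod_j\mu(B(x_j,1)).
\end{equation}
All moments of $H$ are bounded, by Lemma \ref{multi}. Let $\mathcal Q_r$ be the family of dyadic cubes that meet $P$ and have side $t(Q)\in[r,1]$. Both $\mathcal Q_r$ and a net of $\Xi$ of mesh $r^{2k+5}$ have polynomially many elements in $1/r$. Bound the maximum over these two sets by the $\ell^p$ norm, with $p$ large, and pass from the net to $\Xi$ by (\ref{crude}). From (\ref{halve}) and (\ref{cube}) we get, for each $\eps>0$,
\begin{gather*}
\Big\|\one_\A\sup_{\xi}\max_{Q\in\mathcal Q_r}|m_r^\xi(Q)-m^\xi_{r/2}(Q)|\Big\|_2\le Cr^{c/2},\\
\Big\|\sup_\xi\max_{Q\in\mathcal Q_r}t(Q)^{k\beta-4}m^\xi_r(Q)\Big\|_2\le C_\eps r^{-\eps}.
\end{gather*}
Summing the first bound over dyadic $r$ proves (b) and (\ref{rate}).

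By the Borel-Cantelli lemma, almost surely on $\A$ there is $N<\infty$ such that, for all $r$, $\xi$ and $Q\in\mathcal Q_r$,
\[
\lim_{r'\to0}m^\xi_{r'}(Q)\le m_r^\xi(Q)+Nr^{c/4}\le Nr^{-2\eps}t(Q)^{4-k\beta}+Nr^{c/4}.
\]
Take $r=t(Q)^n$ with a fixed integer $n\ge16/c$, and choose $\eps$ so that $2n\eps\le4-k\beta-s$. The right side is then at most $2Nt(Q)^s$. Any weak subsequential limit of $m_r^\xi$ has mass $J(\xi)$, is carried by $\mathcal C(\xi)$, and satisfies the bound in (c).
\end{proof}

\begin{Theorem}\label{positive}
There are $L,\delta,c>0$, depending only on $\kappa$ and $\zeta$, with the following property. If $\gamma=\varphi\circ\hat\gamma$, where $\varphi$ is conformal on $\HH$ with $\varphi(i)=0$ and $\varphi'(i)=4L$, then
\[
\PP\big[\A,\text{ and }J(\xi)\ge c\text{ whenever }|\xi-\zeta|\le\delta\big]\ge c .
\]
\end{Theorem}

\noindent{\bf Discussion.} The difficulty is to produce mass while keeping the event $\A$. We first steer the curve through the discs in order, and then resample the middle arcs one after another. Each new arc contributes mass of order one. When the discs are far apart, it is very unlikely to reach another disc.

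\begin{proof}
By Koebe's theorem, $D\supset B(0,2L)$. Let $R\ge4$ be a constant to be chosen, and take $L$ so large that the discs $B(x_j,R)$ have disjoint closures in $B(0,L)$. Let $\G$ be the set of curves such that, for every $j$,
\[
\sigma_j<\tau_j<\infty,\qquad|\gamma(\sigma_j)-\gamma(\tau_j)|\ge1,\qquad\gamma[\sigma_j,\tau_j]\subset B(x_j,R).
\]
Every curve in $\G$ satisfies $\A$.

\step{Step 1. $\PP[\gamma\in\G]$ is bounded below uniformly in $\varphi$.} The admissible maps $\varphi$ form a compact family for locally uniform convergence. By the Schwarz lemma, all the sets $\varphi^{-1}(B(0,L))$ lie in one compact set $K_0\subset\HH$.

Fix $\varphi$. Choose a simple curve $\eta$ from $0$ to $\infty$ in $\HH$, parametrized by capacity, whose image under $\varphi$ meets each $B(x_j,4)$ exactly in a diameter. By the support theorem of Tran and Yuan \cite{TY}, $\hat\gamma$ has positive probability to be uniformly as close as we like to $\eta$ on any bounded time interval. So with positive probability it stays close to $\eta$ until it first reaches a large circle. By (\ref{return}), with conditional probability at least $1/2$ it never returns to $K_0$ afterwards.

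If the approximation is close enough, then on this event $\tilde\varphi\circ\hat\gamma\in\G$ for all admissible $\tilde\varphi$ near $\varphi$. Compactness now gives the claim.

\step{Step 2. Resampling.} Let $\gamma^0=\gamma$. Obtain $\gamma^j$ from $\gamma^{j-1}$ by resampling the middle arc for $B_j$ as in Lemma \ref{resample}, leaving the curve unchanged if $\sigma_j<\tau_j<\infty$ fails. Each $\gamma^j$ is an $SLE_\kappa$ in $D$. Let $\mu^j$ be its natural measure, and put
\[
E_j=\{\gamma^0,\dots,\gamma^j\in\G\},\qquad Y_j=\int_P\prod_{i=1}^j\mu^i_r(w_i(\zeta,u))\,du .
\]
On $E_k$, the measures $\mu^k$ and $\mu^i$ agree on $B_i$. So $Y_k$ is then the quantity $m_r^\zeta(P)$ for the curve $\gamma^k$.

Condition on $\gamma^0,\dots,\gamma^{j-1}$, and suppose that $E_{j-1}$ holds. If the new middle arc stays in $B(x_j,R)$, then $E_j$ holds. By Lemma \ref{escape}, this fails with conditional probability at most $CR^{-\Delta}$. By Lemmas \ref{lower} and \ref{multi}, for $w,w'\in B(x_j,3/4)$ the conditional expectations satisfy
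\[
\EE\,\mu^j_r(w)\ge c_2,\qquad\EE\,\mu^j_r(w)\mu_r^j(w')\le C|w-w'|^{-\beta}.
\]
Successive conditioning and Lemma \ref{integral} give $\EE[\one_{E_{j-1}}Y_j^2\mid\gamma^0]\le C$. None of these constants depends on $r$, $R$, $L$ or $\varphi$.

Let $y_j=\EE[\one_{E_j}Y_j\mid\gamma^0]$. On $E_0$, $y_0$ is the volume of $P$, and the Cauchy-Schwarz inequality gives
\[
y_j\ge c_2y_{j-1}-CR^{-\Delta/2}.
\]
Fix $R$ so large that $y_k\ge c_2^ky_0/2$ on $E_0$, and then fix $L$. By Step 1, there is $c_3>0$, independent of $r$ and $\varphi$, such that
\[
\EE[\one_\A m_r^\zeta(P)]\ge c_3 .
\]

\step{Step 3. Nearby patterns.} By (\ref{cube}) and the Paley-Zygmund inequality, the event $\A\cap\{m_r^\zeta(P)\ge c_3/2\}$ has probability at least some $c_4>0$, independent of $r$ and $\varphi$. By (\ref{rate}), we can fix $r$ so that
\[
\PP\Big[\A,\ \sup_\xi|J(\xi)-m_r^\xi(P)|>c_3/8\Big]\le c_4/4 .
\]
Then fix $\delta\le1/(4L)$ so that $\PP[Hr^{-2k-1}\delta>c_3/8]\le c_4/4$. By (\ref{crude}), with probability at least $c_4/2$, the event $\A$ holds and $J(\xi)\ge c_3/4$ whenever $|\xi-\zeta|\le\delta$.
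\end{proof}

The last lemma handles the critical case. Let $n_\eps(E)$ be the least number of discs of radius $\eps$ needed to cover $E$.

\begin{Theorem}\label{polar}
Let $E$ be a random compact subset of a fixed compact set $K\subset\HH$, independent of $\hat\gamma$. If $\EE\,n_\eps(E)\le C\eps^{-\beta}$ for all small $\eps$, then almost surely $\hat\gamma\cap E=\emptyset$.
\end{Theorem}

\noindent{\bf Discussion.} The one-point estimate only bounds the expected number of points in $\hat\gamma\cap E$ by a constant. We average over the starting point of the curve, so that the vanishing of its Hausdorff measure can be used. Reversibility then removes the average.

\begin{proof}
Let $O$ be a compact subset of $\R\times(0,\infty)$. For $z\in\HH$, the map $(x,\lambda)\mapsto\lambda(z-x)$ is injective with Jacobian $\lambda\Imm z$. So for any disc $B$ of small radius $\eps$, the set of $(x,\lambda)\in O$ with $\lambda(E-x)\cap B\ne\emptyset$ has area at most $C\eps^2n_\eps(E)$. Its expected area is at most $C\eps^d$.

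By \cite{Rez}, almost surely $\hat\gamma$ has zero $d$-dimensional Hausdorff measure. Condition on $\hat\gamma$, and cover it by small discs whose radii $\eps_i$ have $\sum\eps_i^d$ arbitrarily small. We obtain
\[
\int_O\PP[\lambda(E-x)\cap\hat\gamma\ne\emptyset]\,dx\,d\lambda=0 .
\]
By scale invariance, for almost every $x\in\R$, an independent $SLE_\kappa$ from $x$ to $\infty$ almost surely misses $E$.

Now reverse time and apply $z\mapsto-1/z$. Let $E'$ be the image of $E$. For almost every $y\in\R$, an independent $SLE_\kappa$ from $0$ to $y$ almost surely misses $E'$. Fix $\rho>0$ and choose such a $y$ with $|y|>\rho$. Until it leaves $B(0,\rho)$, the curve from $0$ to $y$ is an $SLE_\kappa(\kappa-6)$ with force point $y$ \cite{SW}. By Girsanov's theorem, its law up to that time is equivalent to that of $\hat\gamma$. So $\hat\gamma$ almost surely misses $E'$ before leaving $B(0,\rho)$. Let $\rho\to\infty$, and then reverse and invert again.
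\end{proof}

\section{Proofs of the Main Theorems}

For part (i) of Theorem \ref{main1}, it remains to turn the positive probability in Theorem \ref{positive} into probability one. For part (ii), we apply Theorem \ref{polar} to the set of possible positions of the last vertex.

\begin{proof}[Proof of Theorem \ref{main1}(i)]
We begin with the upper bound. Take any $k$-tuple of distinct points of $D$. After a similarity of the plane, it has the form $(x_1,\dots,x_k)$ of Section 3, for some $\zeta$ and some large $L$. Let $O$ be a small neighborhood of it in $\C^k$. If $w,w'\in O$ are similar tuples, then $w'=(w_j(\xi,u))_j$ with $\xi=w/L\in\Xi$ and $u\in P$. The parameter $u$ is related to the parameter $(a,b)$ by an affine bijection. By Theorem \ref{count}(a), almost surely for every $Z$, the copies of $Z$ in $O\cap\gamma^k$ form a set of dimension at most $4-k\beta$. Countably many such neighborhoods cover all tuples, and the upper bound follows.

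For the lower bound, fix $\zeta$ and $0<s<4-k\beta$, and take $L,\delta,c$ from Theorem \ref{positive}. Write $\gamma=\varphi\circ\hat\gamma$ and put
\[
\varphi_n(z)=4L\,\frac{\varphi(2^{-n}z)-\varphi(2^{-n}i)}{2^{-n}\varphi'(2^{-n}i)} .
\]
The curve $\varphi_n(2^n\hat\gamma)$ is the image of $\gamma$ under a similarity. By scale invariance, Theorem \ref{positive} applies to it.

Let $\Omega_n$ be the event that, for this curve and some $N<\infty$, each set $\mathcal C(\xi)$ with $|\xi-\zeta|\le\delta$ carries a probability measure $m$ with $m(B(u,t))\le Nt^s$ for all $u$ and $t$. This event is determined by the compact set $\hat\gamma\cap2^{-n}K_0$, with $K_0$ as in the proof of Theorem \ref{positive}. It is measurable, since for fixed $N$ it is a closed condition on that set. Theorems \ref{count}(c) and \ref{positive} give $\PP[\Omega_n]\ge c$. Hence $\PP[\limsup\Omega_n]\ge c$.

By (\ref{return}), almost surely $\hat\gamma[t,\infty)$ is at positive distance from $0$ for every $t>0$. So $\hat\gamma\cap2^{-n}K_0\subset\hat\gamma[0,t]$ for all large $n$. It follows that $\limsup\Omega_n\in\F_t$ for every $t>0$, and Blumenthal's law shows that this event has probability one. By the mass distribution principle, almost surely
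\[
\dim\Cop(\{\xi_1,\dots,\xi_k\},\gamma[0,t]\cap D)\ge s\qquad\text{for all }t>0\text{ and }|\xi-\zeta|\le\delta .
\]
Every set of $k$ points is similar to one in $B(0,1/2)$, and countably many of the balls $\{|\xi-\zeta|<\delta(\zeta)\}$ cover all tuples of distinct points of that disc. Let $s\uparrow4-k\beta$ along a sequence. This proves the lower bound for the pieces $\gamma[0,t]$. The domain Markov property at rational times extends it to all pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(ii)]
Let $Z=\{z_1,\dots,z_k\}$, and suppose $a+bZ\subset\gamma\cap D$. The $k$ points have distinct first hitting times. Relabel them so that $a+bz_k$ is hit last. Then for some rational $t$, the other $k-1$ points lie on $\gamma[0,t]$, while $a+bz_k\in D_t\cap\gamma[t,\infty)$.

So fix a labeling, a rational $t$, and a compact set $P'\subset\Cop(Z,D)$. Put
\[
E=\{a+bz_k:\ (a,b)\in P',\ a+bz_j\in\gamma[0,t]\text{ for all }j<k\}.
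\]
This is an $\F_t$-measurable compact set. It suffices to show that almost surely $\gamma[t,\infty)$ misses $E\cap D_t$.

Cover $P'$ by at most $C\eps^{-4}$ balls of radius $\eps$ with centers in $P'$. A ball contributes to $E$ only if $\gamma$ comes within $C\eps$ of each of the $k-1$ points given by its center. These points are separated uniformly over $P'$, so by Lemma \ref{multi} this has probability at most $C\eps^{(k-1)\beta}$. The contribution of one ball has diameter at most $C\eps$. Since $k\beta\ge4$,
\[
\EE\,n_\eps(E)\le C\eps^{(k-1)\beta-4}\le C\eps^{-\beta}.
\]

The map $W_t:D_t\to\HH$ sends $\gamma[t,\infty)$ to an $SLE_\kappa$ from $0$ to $\infty$ that is independent of $\F_t$. Let
\[
E_n=W_t\big(\{z\in E\cap D_t:\ \dist(z,\partial D_t)\ge1/n,\ |W_t(z)|\le n,\ \Imm W_t(z)\ge1/n\}\big).
\]
This set lies in a fixed compact subset of $\HH$. By Koebe's theorems, $|W_t'|\le C_n$ within distance $1/(2n)$ of the points being mapped. So $n_\eps(E_n)\le C_nn_\eps(E)$ for small $\eps$. By Theorem \ref{polar}, the mapped curve almost surely misses $E_n$. The sets $E_n$ exhaust $W_t(E\cap D_t)$, and the proof is complete.
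\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\kappa=8/3$, so that $\beta=2/3$ and $5\beta<4=6\beta$. Fix a set $Z$ of six points. We first prove the following statement for a Brownian loop of fixed duration:
\begin{quote}
$(*)$ Almost surely, every subarc of the outer boundary contains a similar copy of every five-point set, and the outer boundary contains no similar copy of $Z$.
\end{quote}
These properties are invariant under similarities, so it is enough to prove them almost everywhere for the Brownian loop measure. Rooted at its lowest point, that measure is an integral of translates of the Brownian bubble measure in $\HH$ \cite{LW}. The outer boundary of the Brownian bubble is distributed as a constant multiple of the $SLE_{8/3}$ bubble measure \cite[Section 7]{LSW}; see also \cite{GT}. Under the latter measure, given the curve until it first leaves $B(0,\rho)$, the remainder is a chordal $SLE_{8/3}$ in the slit half plane, from the tip back to the root $0$ \cite[Section 6]{Zh2}.

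Let $\rho\to0$ along a sequence. Theorem \ref{main1} gives the first assertion of $(*)$, and it excludes the copies of $Z$ that avoid the root. A copy with a prescribed vertex at the root has only two real parameters. For small $\rho$, its other five points lie on the remainder. By the covering argument of the previous proof, the probability of such a copy with parameter in a fixed compact set is at most $C\eps^{5\beta-2}$, which tends to $0$. This proves $(*)$.

Now let $\omega$ be the first half of a Brownian loop of duration $2$ rooted at $0$. Its law is equivalent to that of Brownian motion on $[0,1]$. Almost surely, neither end point of $\omega$ lies on its frontier, because $\omega$ makes closed loops around both. The frontier is locally connected, so any finitely many of its points can be joined to $\infty$ by disjoint rays that otherwise lie in the unbounded complementary component. The complement of these closed rays is connected and contains both end points of $\omega$. Hence, given $\omega$, the second half of the loop avoids the rays with positive probability. When it does, the chosen points lie on the outer boundary of the loop.

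Suppose that with positive probability the frontier of $\omega$ contains a similar copy of $Z$. Choosing those six points contradicts $(*)$.

Finally, choose a single point $y$ of the frontier. When the second half avoids the ray from $y$, it also avoids a neighborhood of $y$. The outer boundary of the loop then has a subarc near $y$ that lies on $\omega$, and hence on the frontier of $\omega$. By $(*)$, this subarc contains a similar copy of every five-point set. So for almost every $\omega$, the frontier has the required property with positive conditional probability. The property depends only on $\omega$, so it holds almost surely.
\end{proof}

\end{document}
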